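# Exact denominators and local Smith forms of the Zagier and Varchenko matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zagier conjectured a common denominator for the inverse of the Gram matrix of the $q$-commutation relations. Meljanac and Svrtan disproved the conjecture and proved a larger bound. We determine the least denominator, both for Zagier's matrix and for the multiparametric Gram matrices of all weights. We also compute the local Smith form of Zagier's matrix, and of each of its irreducible blocks, at all but a vanishing proportion of the roots of its determinant. The proofs rest on two theorems about real hyperplane arrangements.

## 1. Introduction

Let $A_n(q)=(q^{\operatorname{inv}(\sigma^{-1}\tau)})_{\sigma,\tau\in S_n}$. Let $L_n\in\mathbb Z[q]$ be the least common denominator of the entries of $A_n(q)^{-1}$, normalized by $L_n(0)=1$. Equivalently, $L_n$ is the largest invariant factor of $A_n$ over $\mathbb Q[q]$.

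### Previous results

Zagier [Z] computed $\det A_n$ and conjectured that $L_n$ divides
$$\Delta_n=\prod_{k=2}^n(1-q^{k(k-1)}),\qquad \deg\Delta_n\sim n^3/3 .$$
The polynomials $\det A_n$ and $\Delta_n$ have the same roots. Meljanac and Svrtan [MS] gave formulas for the multiparametric inverse and a counterexample for $n=8$. Their "extended Zagier conjecture" [MS, Cor. 2.2.8] gives
$$L_n\ \Big|\ \prod_{k=2}^n(1-q^{k(k-1)})^{n-k+1},$$
a bound of degree $\sim n^4/12$.

The matrix $A_n$ is the Varchenko matrix [V] of the braid arrangement. For general arrangements, Varchenko described the possible denominators of the inverse. Inversion formulas are due to Aguiar–Mahajan [AM] and Lam [L], and, for normal crossings, to Eberhardt–Mautner [EM]. For Gram matrices with repeated letters, Heckenberger and Zheng [HZ] found the irreducible factors of the determinant.

The Smith form of $A_n$ is listed as unknown in [S]. Denham and Hanlon [DH] determined it at $q=\pm1$. Hanlon–Stanley [HS] and Denham [D] determined the $S_n$-module $\ker A_n(\xi)$ at certain roots of unity $\xi$. Gao and Zhang [GZ] found diagonal forms for arrangements in semigeneral position, a class that excludes the braid arrangements with $n\ge3$.

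### New results

**Theorem 1.** We have $L_1=1$ and
$$L_n=(1-q^{n(n-1)})\operatorname*{lcm}_{0<a<n}\,(L_aL_{n-a}).\tag{1}$$
Zagier's conjecture holds if and only if $n\le7$. Moreover,
$$\deg L_n\sim \zeta(3)\,n^3/3 .$$

Next let the $q_{ij}$ be independent variables. Let $A^{(\nu)}$ be the Gram matrix of [MS] on words in which the letter $i$ occurs $\nu_i$ times; its definition is recalled in §5. Put
$$Q_\mu=\prod_{i,j}q_{ij}^{\mu_i\mu_j-\delta_{ij}\mu_i},\qquad P_\mu=\gcd(1-Q_\mu,\det A^{(\mu)}),\qquad \lfloor\nu/\mu\rfloor=\max\{m:m\mu\le\nu\}.$$
For $|\operatorname{supp}\mu|\ge2$, the polynomials $P_\mu$ are those listed in [HZ, Def. 2.3]. One has $P_\mu=1-Q_\mu$ unless the nonzero entries of $\mu$ are, up to order, $(1,m)$, $(2,m)$, $(3,3)$, $(3,4)$, $(3,6)$ or $(4,4)$.

**Theorem 2.** For every weight $\nu$, the least common denominator of $(A^{(\nu)})^{-1}$ over $\mathbb Z[q_{ij}]$ is
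$$\prod_i[\nu_i]_{q_{ii}}!\ \prod_{\mu\le\nu,\ |\operatorname{supp}\mu|\ge2}P_\mu^{\lfloor\nu/\mu\rfloor}.$$

Call a root $\xi$ of $\det A_n$ *singly resonant* if exactly one $k\in\{2,\dots,n\}$ satisfies $\xi^{k(k-1)}=1$. In that case put
$$\kappa=\operatorname{ch}\operatorname{Ind}_{C_{k-1}}^{S_k}(\xi^k)-\operatorname{ch}\operatorname{Ind}_{C_k}^{S_k}(\xi^{k-1}).$$
Here $\operatorname{ch}$ is the Frobenius characteristic, $C_j$ is generated by a $j$-cycle, and a character of $C_j$ is named by its value on that cycle.

For $\lambda\vdash n$, let $A_\lambda=\sum_w q^{\operatorname{inv}w}\rho_\lambda(w)$, where $\rho_\lambda$ is the irreducible representation indexed by $\lambda$. Let $m_{\lambda,j}$ be the number of invariant factors of $A_\lambda$ that vanish to order exactly $j$ at $\xi$.

**Theorem 3.** The polynomial $\det A_n$ has $\sim n^3/3$ distinct roots, and all but $O_\varepsilon(n^{5/2+\varepsilon})$ of them are singly resonant. At every singly resonant root,
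$$\sum_{\lambda,j}m_{\lambda,j}\,u^j s_\lambda=\sum_{i=0}^{\lfloor n/k\rfloor}\binom{n-(k-1)i}{i}(u-1)^i\,\kappa^i\,p_1^{\,n-ki}.\tag{2}$$
In particular, the number of invariant factors of $A_n$ vanishing to order exactly $j$ at $\xi$ is the coefficient of $u^j$ in
$$n!\sum_{i=0}^{\lfloor n/k\rfloor}\binom{n-(k-1)i}{i}\Big(\frac{u-1}{k(k-1)}\Big)^i .$$

For example, take $n=8$ and $\xi$ of order 12, the root responsible for the counterexample in [MS]. The last polynomial is then $23800+16240u+280u^2$.

The character $\kappa$ comes from [HS, D], and I claim no novelty for the case $n<2k$ of (2), where the poles are simple. At roots that are not singly resonant, Theorem 1 gives the largest exponent in the Smith form, but I do not determine the other exponents.

Theorem 4 below gives exact denominators for a class of weighted arrangements containing all finite Coxeter arrangements. Theorem 7 gives the local Smith form of any real central arrangement whose resonant flats form an antichain.

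## 2. Arrangements

An *arrangement* $E$ is a finite family of nonzero real linear forms, with proportional forms allowed. We always divide the ambient space by the common kernel of the forms, so its dimension is the rank $r$.

A *flat* is a subfamily $Y$ closed under linear dependence. It is itself an arrangement. The forms outside $Y$, restricted to the common kernel of $Y$, give the arrangement $E/Y$. The terms *connected*, *component* and *direct sum* are used in the matroid sense, and connected flats are nonempty. Write $c(E)$ for the number of chambers and $\beta(E)$ for Crapo's beta invariant.

Faces are identified with sign vectors. The zero set $z(F)$ of a face $F$ is a flat, and the faces $\ge F$ correspond to the faces of $z(F)$. The faces with zero set $Y$ are the chambers of $E/Y$. For a chamber $C$, the chamber $FC$ agrees with $C$ on $z(F)$ and with $F$ elsewhere.

Give each $e\in E$ two weights $a_e^+,a_e^-$ in an integral domain $R$. For chambers $C,D$ and a subfamily $X$, put
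$$V(C,D)=\prod_{e:\,C_e\ne D_e}a_e^{C_e},\qquad b_X=\prod_{e\in X}a_e^+a_e^-,\qquad f_X=1-b_X .$$
Write $V_Y$ for the corresponding matrix of a flat $Y$. It is the tensor product of the matrices of the components of $Y$.

We use two standard facts. The first is Varchenko's formula ([V]; see [AM, Ch. 8] for two-sided weights):
$$\det V=\prod_{X\text{ connected flat}}f_X^{\,\beta(X)c(E/X)}.\tag{3}$$
The second is the Witt identity [AM, Ch. 7]:
$$\sum_{F:\,FC=D}(-1)^{\dim F}=\begin{cases}(-1)^r&\text{if }D=-C,\\0&\text{otherwise.}\end{cases}\tag{4}$$

**Throughout, we assume $f_X\ne0$ for every connected flat $X$.** Thus every $V_Y$ is invertible over the fraction field.

We recall the inversion recursion. It goes back to Bożejko and Speicher for Coxeter groups; see [MS, Prop. 2.2.4] and, for arrangements, [AM]. Let $V_F^{-1}$ denote $V_{z(F)}^{-1}$, placed on the chambers $\ge F$ and extended by zero. For $D\ge F$ we have
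$$V(C,D)=V(C,FC)\,V(FC,D).\tag{5}$$
Hence $(VV_F^{-1})(C,D)$ equals $V(C,D)$ if $D=FC$, and is zero otherwise. Put
$$G=\sum_{F\ne0}(-1)^{\dim F-1}V_F^{-1},\qquad \Omega(C,D)=\delta_{D,-C}\,V(C,D).$$
By (4), $VG=I-(-1)^r\Omega$. Since $\Omega^2=b_EI$, we obtain
$$f_E\,V^{-1}=G\,(I+(-1)^r\Omega).\tag{6}$$

Let $\iota_F$ extend a function on the chambers $\ge F$ by zero. By (5),
$$(V\iota_Fx)(C)=V(C,FC)\,(V_{z(F)}x)(FC).\tag{7}$$

## 3. Exact denominators for arrangements

A *maximal nested set* of $E$ is the set of all components of the members of a maximal chain of flats. Let $\mathcal N(E)$ be the collection of these sets, and put $f_N=\prod_{X\in N}f_X$.

A maximal chain of a direct sum is a shuffle of maximal chains of the summands. So the maximal nested sets of a direct sum are the unions of one maximal nested set from each summand. If $E$ is connected, they are the sets $\{E\}\cup N'$, where $N'\in\mathcal N(Y)$ and $Y$ is a flat of rank $r-1$.

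Call $E$ *hereditary* if $X/Y$ is connected whenever $Y\subsetneq X$ are flats and $X$ is connected.

Every finite Coxeter arrangement is hereditary. Indeed, a connected flat $X$ is the arrangement of an irreducible root system, and we can choose its simple roots so that some of them span $Y$. The remaining simple roots give a basis of $X/Y$. A root of full support has all coordinates nonzero in this basis, so $X/Y$ is connected.

**Theorem 4.**

(a) Every entry of $V^{-1}$ lies in $\sum_{N\in\mathcal N(E)}Rf_N^{-1}$.

(b) If $E$ is hereditary, then for every $N\in\mathcal N(E)$ some entry of $V^{-1}$ equals $\pm(\text{a product of weights})/f_N$.

(c) Suppose that $E$ is hereditary, that $R$ is a unique factorization domain, and that each weight is coprime to $f_X$ for every connected flat $X$. Then the least common denominator of $V^{-1}$ is $\operatorname{lcm}_{N\in\mathcal N(E)}f_N$.

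Part (a) is the upper bound supplied by the known recursion. It follows by induction on the rank, using tensor products if $E$ is disconnected and (6) if $E$ is connected. Part (c) follows from (a) and (b). By taking tensor products, (b) reduces to the following lemma.

**Lemma 5.** Let $E$ be connected and hereditary. Let $N=\{E\}\cup N'$, where $N'\in\mathcal N(Y)$ and $Y$ has rank $r-1$. Then there are chambers $C,D$ such that:

1. $\overline C\cap\overline D=\{0\}$;
2. $\overline C\cap(-\overline D)=\overline F$ for a ray $F$ with $z(F)=Y$;
3. $V^{-1}(C,D)=\pm(\text{a product of weights})/f_N$.

*Proof.* It suffices to treat independent variable weights. If $(C,D)$ has these properties, then so does $(-C,-D)$, because negation exchanges $a_e^+$ with $a_e^-$ and this fixes every $f_X$.

We use induction on $r$. Let $X_1,\dots,X_m$ be the components of $Y$, where $m=0$ if $r=1$. Write $N'=\bigcup N_i$ with $N_i\in\mathcal N(X_i)$. Induction gives chambers $C_i,D_i$ and a ray $F_i$ of $X_i$. Put $Y_i=z(F_i)$, and choose a form $t_i\in X_i\setminus Y_i$. We are free to negate each triple $(C_i,D_i,F_i)$, and the main step is to choose these signs.

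The union $Y'=\bigcup Y_i$ is a flat. Let $B$ be its common kernel, and let $B_0\subseteq B$ be the subspace on which all forms of $E\setminus Y$ vanish. On $B$, every form of $X_i\setminus Y_i$ is a nonzero multiple of $t_i$. Hence
$$t=(t_1,\dots,t_m):B_0\to\mathbb R^m$$
is injective.

We claim that $t(B_0)$ contains no coordinate vector. Suppose $t(x)$ is the $i$th one. Then $t_i(x)\ne0$, while every form outside $X_i\setminus Y_i$ vanishes at $x$. Thus $X_i\setminus Y_i$ is a direct summand of $E/Y'$. It is a proper summand because $E\ne Y$. This contradicts the connectedness of $E/Y'$.

It follows that $t(B_0)^\perp$ lies in no coordinate hyperplane. It therefore contains a vector $\gamma$ with every $\gamma_i\ne0$. Choose the signs so that $\gamma_it_i>0$ on $F_i$ for each $i$.

Let $F$ be a ray with zero set $Y$. Let $C,D^*\ge F$ be the chambers corresponding to $(C_i)_i$ and $(D_i)_i$, and put $D=-D^*$.

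A point of $\overline C\cap\overline{D^*}$ is annihilated by $Y$, by property 1 for the $X_i$. It therefore lies in $\overline F$. This proves property 2.

Now let $x\in\overline C\cap\overline D$. The forms of $E\setminus Y$ have opposite signs on $C$ and $D$, so they vanish at $x$. The image of $x$ in the space of $X_i$ lies in $\overline{C_i}\cap(-\overline{D_i})=\overline{F_i}$. Thus $x\in B_0$ and $\gamma_it_i(x)\ge0$ for all $i$. These numbers sum to zero, so $t(x)=0$ and $x=0$. This proves property 1.

Only nonzero common faces of two chambers contribute to the corresponding entry of $G$. Hence
$$G(C,D)=0,\qquad G(C,-D)=\prod_iV_{X_i}^{-1}(C_i,D_i).$$
By (6),
$$V^{-1}(C,D)=\frac{(-1)^r\,V(-D,D)}{f_E}\prod_iV_{X_i}^{-1}(C_i,D_i),$$
which proves property 3. ∎

Let $(W,S)$ be a finite Coxeter system with set of reflections $T$. Let $L_W$ be the least common denominator of $(q^{\ell(x^{-1}y)})_{x,y\in W}^{-1}$. Apply Theorem 4(c) with all weights equal to $q$. It shows that $L_W$ is multiplicative over irreducible factors, and that for irreducible $W$,
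$$L_W=(1-q^{2|T|})\operatorname*{lcm}_{s\in S}L_{W_{S\setminus\{s\}}}.\tag{8}$$

## 4. Proof of Theorem 1

Formula (1) is (8) for $W=S_n$. It implies $\Delta_n\mid L_n$, so Zagier's conjecture is equivalent to $L_n=\Delta_n$.

**The range of Zagier's conjecture.** Fix a root of unity $\xi$, and let $e_n,z_n$ be the orders of vanishing of $L_n,\Delta_n$ at $\xi$. By (1), $e_n$ is nondecreasing and
$$e_n=z_n-z_{n-1}+\max_{0<a<n}(e_a+e_{n-a}).$$

- If $\xi^2=1$, then $e_n=z_n=n-1$.
- If $\xi$ has order 3 or 6, then $z_n=\lfloor2(n-1)/3\rfloor$. Thus $z_a+z_{n-a}\le z_{n-1}$, with equality for $a=1$, and $e_n=z_n$ by induction.
- Otherwise $e_a=0$ for $a\le3$. For $n\le7$ the maximum is therefore $e_{n-1}$, and again $e_n=z_n$.

So $L_n=\Delta_n$ for $n\le7$. If $\xi$ has order 12, then $e_8=2$ and $z_8=1$. Taking $a=1$ shows that $e_n-z_n$ is nondecreasing. Hence the conjecture fails for every $n\ge8$.

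**Counting roots.**

**Lemma 6.** We have
$$\Sigma_n:=\sum_{2\le k<l\le n}\gcd\big(k(k-1),\,l(l-1)\big)=O_\varepsilon(n^{5/2+\varepsilon}).$$

*Proof.* Denote the gcd by $g$. For each $k$ there are $O(n^\varepsilon)$ divisors $g$ of $k(k-1)$. For each $g$, at most $2^{\omega(g)}(n/g+1)$ integers $l\le n$ satisfy $g\mid l(l-1)$, where $\omega(g)$ counts the prime divisors of $g$. So the terms with $g\le n^{3/2}$ satisfy the bound.

If $g>n^{3/2}$, write $k(k-1)=gs$ and $l(l-1)=gt$. Then $1\le s<t<\sqrt n$ and $g\le n^2/t$, and
$$t(2k-1)^2-s(2l-1)^2=t-s.$$
For nonzero integers $a,b,c$, the equation $ax^2+by^2=c$ has $O_\varepsilon(|abcP|^\varepsilon)$ solutions with $1\le x,y\le P$ [VW, Lemma 3.5]. The remaining terms therefore contribute
$$O\Big(n^\varepsilon\sum_{s<t<\sqrt n}n^2/t\Big)=O(n^{5/2+\varepsilon}).\qquad∎$$

At most $\Sigma_n$ roots of $\Delta_n$ fail to be singly resonant. At least $\deg\Delta_n-2\Sigma_n$ roots are singly resonant, and $\deg\Delta_n=(n^3-n)/3$. This proves the first sentence of Theorem 3.

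**The degree of $L_n$.** By (1) and induction, $L_n$ divides
$$\prod_{k=2}^n(1-q^{k(k-1)})^{\lfloor n/k\rfloor}=\prod_{j=1}^n\Delta_{\lfloor n/j\rfloor}.$$
Hence $\deg L_n\le\zeta(3)n^3/3$.

Conversely, $L_aL_b\mid L_{a+b}$, so every root of $\Delta_{\lfloor n/j\rfloor}$ has multiplicity at least $j$ in $L_n$. For fixed $j$ there are $\sim n^3/(3j^3)$ distinct such roots. Thus $\liminf n^{-3}\deg L_n\ge\frac13\sum_{j\le J}j^{-3}$ for every $J$. ∎

## 5. Proof of Theorem 2

Let $n=|\nu|$, and colour $\{1,\dots,n\}$ by a map $\phi$ that takes the value $i$ exactly $\nu_i$ times. In the braid arrangement, give the half-space $x_a<x_b$ the weight $q_{\phi(a)\phi(b)}$. Then $f_E=1-Q_\nu$.

The group $H$ of colour-preserving permutations commutes with $V$ and $\Omega$. The $H$-invariant functions on chambers are the functions on words of weight $\nu$. The matrix $A^{(\nu)}$ is the matrix of $V$ on these functions [MS, §1.7].

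Fix a prime $p$ of $\mathbb Z[q_{ij}]$, with valuation $v$. Let $h(\nu)\ge0$ be its exponent in the least common denominator of $(A^{(\nu)})^{-1}$. Clearly $h(\nu)=0$ if $|\nu|=1$. For $|\nu|\ge2$, put
$$h^*(\nu)=\max\{h(\mu)+h(\mu'):\ \mu+\mu'=\nu,\ \mu,\mu'\ne0\}.$$
We claim that
$$h^*(\nu)\le h(\nu)\le h^*(\nu)+v(1-Q_\nu).\tag{9}$$

For the first inequality, choose columns $x$ of $(A^{(\mu)})^{-1}$ and $y$ of $(A^{(\mu')})^{-1}$ with pole orders $h(\mu)$ and $h(\mu')$. Faces of the braid arrangement are ordered set partitions. Sum $\iota_F(x\otimes y)$ over the two-block faces $F$ whose blocks have weights $\mu,\mu'$, in that order. The sum is $H$-invariant, and its image under $V$ is integral by (7). The summands have disjoint supports, so the sum has pole order $h(\mu)+h(\mu')$.

For the second inequality, let $x$ be integral and $H$-invariant. Then so is $y=(I+(-1)^r\Omega)x$. If $F\ne0$ has blocks of weights $\mu^1,\dots,\mu^s$, then $V_F^{-1}$ acts on the restriction of $y$ as $\bigotimes_j(A^{(\mu^j)})^{-1}$. The resulting pole order is at most $\sum_jh(\mu^j)$, which is at most $h^*(\nu)$ by the first inequality. Now (6) gives (9).

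For $|\mu|\ge2$, the binomial $1-Q_\mu$ is squarefree. Two such binomials can have a common factor only if their exponent matrices are proportional. The row sums of the exponent matrix are $\mu_i(|\mu|-1)$, so proportionality for $\mu,\mu'$ forces $\mu'=t\mu$. If $|\operatorname{supp}\mu|\ge2$, an off-diagonal entry shows that the ratio of the matrices is $t^2$. Then $t(t|\mu|-1)=t^2(|\mu|-1)$, so $t=1$. (This coprimality is also observed in [HZ].) There are therefore three cases.

* The prime $p$ divides no $1-Q_\mu$ with $|\mu|\ge2$. Then $h=0$ by (9).
* It divides $1-Q_\mu$ for some $\mu$ with $|\operatorname{supp}\mu|\ge2$. Then $h(\nu)=h^*(\nu)$ for all $\nu\ne\mu$ with $|\nu|\ge2$. Hence $h$ vanishes below $\mu$, and $h(\mu)\le1$, so $h(\mu)=v(P_\mu)$. Induction gives $h(\nu)=v(P_\mu)\lfloor\nu/\mu\rfloor$.
* It divides such binomials only for weights supported on one letter $i$. For the weight consisting of $m$ copies of $i$, the Gram matrix is the scalar $[m]_{q_{ii}}!$. For all other weights of size at least 2, $h=h^*$. Since Gaussian binomial coefficients are polynomials, induction gives $h(\nu)=v([\nu_i]_{q_{ii}}!)$.

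These are the exponents asserted in Theorem 2. ∎

## 6. The local Smith form

Let $E$ be any arrangement, not necessarily hereditary. Let $R$ be a discrete valuation ring with valuation $v$, uniformizer $\pi$ and residue field $\mathbb F$. From now on, a bar denotes reduction modulo $\pi$.

Call a connected flat $X$ *resonant* if $v(f_X)>0$. Let $\mathcal Y$ be the set of flats all of whose components are resonant, including the empty flat. For $Y\in\mathcal Y$, let $[Y]$ be its set of components, and put $g_Y=\prod_{X\in[Y]}f_X$.

**Theorem 7.** Suppose that no resonant flat properly contains another. Then the invariant factors $\sigma_1,\dots,\sigma_{c(E)}$ of $V$ satisfy
$$\sum_iu^{v(\sigma_i)}=\sum_{Y\in\mathcal Y}c(E/Y)\prod_{X\in[Y]}\beta(X)\big(u^{v(f_X)}-1\big).$$

*Proof.* Let $M_E$ be the module of $R$-valued functions on chambers, and put $\Lambda_E=V^{-1}M_E$. Then $\operatorname{coker}V\cong\Lambda_E/M_E$. We construct generators of $\Lambda_E$, and then use (3) to show that they satisfy no unexpected relations.

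By the hypothesis, if $Y\subseteq Y'$ both belong to $\mathcal Y$, then $[Y]\subseteq[Y']$.

**Step 1: one resonant flat.** Let $X$ be resonant. None of its proper connected flats is resonant. By Theorem 4(a) and (3), the invariant factors of $V_X$ have valuations at most $v(f_X)$, and these valuations sum to $\beta(X)v(f_X)$.

To count the nonunit factors, reduce the weights modulo $\pi$, view them in $\mathbb F[[t]]$, and multiply one weight of $X$ by $1+t$. Then $f_X$ becomes $-t$, while $f_Z$ remains a unit for each proper connected flat $Z\subset X$. The preceding paragraph, applied over $\mathbb F[[t]]$, shows that $\overline V_X$ has corank $\beta(X)$.

Back over $R$, exactly $\beta(X)$ invariant factors are therefore nonunits, and each has valuation $v(f_X)$. So there is a direct summand $K_X\subseteq M_X$ of rank $\beta(X)$ with
$$\Lambda_X=M_X+f_X^{-1}K_X,\qquad \overline K_X=\ker\overline V_X.$$

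**Step 2: generators.** For $Y\in\mathcal Y$, put
$$K_Y=\bigotimes_{X\in[Y]}K_X,\qquad W_Y=\bigoplus_{F:\,z(F)=Y}\iota_FK_Y\ \cong\ K_Y\otimes M_{E/Y}.$$
The summands have disjoint supports, so $W_Y$ is a direct summand of $M_E$. Also $W_\emptyset=M_E$. We claim that
$$\Lambda_E=\sum_{Y\in\mathcal Y}g_Y^{-1}W_Y.\tag{10}$$

The inclusion $\supseteq$ follows from (7). We prove the other by induction on the rank. For disconnected $E$, take tensor products. For resonant $E$, use Step 1. If $E$ is connected and not resonant, then $f_E$ is a unit. In that case (6) gives $\Lambda_E\subseteq\sum_{F\ne0}\iota_F\Lambda_{z(F)}$, and the induction hypothesis applies to each $z(F)$.

**Step 3: restriction.** Fix $Y\in\mathcal Y$. Suppose $Y'\supseteq Y$ is a flat such that all components of $Y'/Y$ are resonant in $E/Y$. Let $X$ be a component of $Y'$. Then $X\cap Y$ is a union of components of $Y$, and $X\setminus Y$ is a union of components of $Y'/Y$. Thus $b_X\equiv1\pmod\pi$.

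It follows that $Y'\in\mathcal Y$. Hence $Y'=Y\oplus Z$ with $Z\in\mathcal Y$, and $Y'/Y\cong Z$ as weighted arrangements. Conversely, every member of $\mathcal Y$ containing $Y$ has this form. So $E/Y$ satisfies the hypotheses of the theorem, and its family $\mathcal Y$ corresponds to $\{Y'\in\mathcal Y:Y'\supseteq Y\}$.

Use the same modules $K_X$ for $E/Y$. Under $W_Y\cong K_Y\otimes M_{E/Y}$, the definitions give
$$W_{Y\oplus Z}=K_Y\otimes W_Z^{E/Y}\subseteq W_Y.\tag{11}$$

**Step 4: independence.** From now on all sums over flats run over $\mathcal Y$. Choose a complement of $\sum_{Y'\supsetneq Y}\overline W_{Y'}$ in $\overline W_Y$. Lift a basis of it to obtain a free submodule $U_Y\subseteq W_Y$, of rank $d_Y$. By Nakayama's lemma and downward induction,
$$W_Y=\sum_{Y'\supseteq Y}U_{Y'}.\tag{12}$$
We prove by induction on the rank of $E$ that all these sums are direct. Rank zero is trivial.

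For $Y\ne\emptyset$, (11) gives $d_{Y\oplus Z}=\operatorname{rank}K_Y\cdot d_Z^{E/Y}$. The induction hypothesis for $E/Y$ then gives
$$\sum_{Y'\supseteq Y}d_{Y'}=\operatorname{rank}W_Y.\tag{13}$$
So (12) is direct for $Y\ne\emptyset$.

By (10) and (12), $\Lambda_E=\sum_Yg_Y^{-1}U_Y$. We obtain a surjection
$$\bigoplus_{Y\ne\emptyset}g_Y^{-1}U_Y/U_Y\longrightarrow\Lambda_E/M_E.\tag{14}$$
By (13) and (3), its source has length
$$\sum_Yd_Yv(g_Y)=\sum_{X\text{ resonant}}v(f_X)\sum_{Y\supseteq X}d_Y=\sum_{X\text{ resonant}}v(f_X)\beta(X)c(E/X)=v(\det V).$$
This is also the length of its target, so (14) is an isomorphism.

Suppose $\sum_{Y\ne\emptyset}x_Y\in\pi M_E$, with $x_Y\in U_Y$. Then $(\pi^{-1}x_Y)_Y$ represents an element of the kernel of (14), so each $x_Y\in\pi U_Y$. Thus the spaces $\overline U_Y$ with $Y\ne\emptyset$ are independent. By construction, $\overline U_\emptyset$ is a complement to their sum. This completes the induction and proves
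$$M_E=\bigoplus_YU_Y,\qquad \Lambda_E=\bigoplus_Yg_Y^{-1}U_Y.\tag{15}$$

**Step 5: counting.** By (15), the required polynomial is $\sum_{Y'}d_{Y'}u^{v(g_{Y'})}$. Substitute
$$u^{v(g_{Y'})}=\sum_{Y\subseteq Y'}\ \prod_{X\in[Y]}(u^{v(f_X)}-1)$$
and apply (13), which now also holds for $Y=\emptyset$. Since $\operatorname{rank}W_Y=c(E/Y)\prod_{X\in[Y]}\beta(X)$, the theorem follows. ∎

## 7. Proof of Theorem 3

The count of roots was proved in §4. Let $\xi$ be singly resonant, and take $R=\mathbb C[q]_{(q-\xi)}$. The resonant flats of the braid arrangement correspond to the $k$-subsets of $\{1,\dots,n\}$, and each has $v(f_X)=1$. Thus Theorem 7 applies. The members of $\mathcal Y$ are families of disjoint $k$-subsets. Write $|Y|$ for the number of subsets in the family.

**The Jantzen filtration.** Let $J^j$ be the image of $M_E\cap\pi^j\Lambda_E$ in $\overline M_E$. Relabelling by $S_n$ commutes with $A_n$. On the $\lambda$-isotypic component, $A_n$ acts as $I\otimes A_\lambda$, up to transposition of $A_\lambda$. Therefore
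$$\operatorname{ch}(J^j/J^{j+1})=\sum_\lambda m_{\lambda,j}s_\lambda.$$

The group $S_n$ permutes the spaces $\overline W_Y$, because $\overline K_X=\ker\overline V_X$ is canonical. Put $T_Y=\overline W_Y/\sum_{Y'\supsetneq Y}\overline W_{Y'}$. By (12) and (15), $J^j=\sum_{|Y|\ge j}\overline W_Y$, and there is an equivariant isomorphism
$$J^j/J^{j+1}\cong\bigoplus_{|Y|=j}T_Y.$$

**Traces.** Fix $\sigma\in S_n$. For each $\sigma$-stable $Y$, filter $\overline W_Y$ in the same way. Since (12) is direct,
$$\operatorname{tr}(\sigma\mid\overline W_Y)=\sum_{Y'\supseteq Y,\ \sigma Y'=Y'}\operatorname{tr}(\sigma\mid T_{Y'}).\tag{16}$$

Suppose $\sigma$ permutes the components of $Y$ nontrivially. Then it fixes no ordered set partition with zero set $Y$, so the left side of (16) vanishes. It also permutes the components of every stable $Y'\supseteq Y$ nontrivially. Downward induction gives $\operatorname{tr}(\sigma\mid T_Y)=0$.

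So whenever $\operatorname{tr}(\sigma\mid T_{Y'})\ne0$, every subfamily of $Y'$ is $\sigma$-stable. Multiply (16) by $(u-1)^{|Y|}$ and sum over all stable $Y$. By the binomial theorem, the right side becomes $\sum_{\sigma Y'=Y'}u^{|Y'|}\operatorname{tr}(\sigma\mid T_{Y'})$. As $\sigma$ was arbitrary,
$$\sum_ju^j\operatorname{ch}(J^j/J^{j+1})=\sum_i(u-1)^i\operatorname{ch}\bigoplus_{|Y|=i}\overline W_Y,$$
where the last direct sum is external.

The faces occurring for a given $i$ have $i$ blocks of size $k$ and $n-ki$ singleton blocks. There are $\binom{n-(k-1)i}{i}$ possible sequences of block sizes. Each contributes an induced module with characteristic $(\operatorname{ch}\ker A_k(\xi))^i\,p_1^{n-ki}$.

**The basic kernel.** It remains to check that $\operatorname{ch}\ker A_k(\xi)=\kappa$; compare [HS, D]. By Step 1, all invariant factors of $A_k$ vanish to order at most one at $\xi$. So the multiplicity of an irreducible representation $\rho$ in the kernel is the order of $\det\rho(\alpha_k)$ at $\xi$, where $\alpha_m=\sum_{w\in S_m}q^{\operatorname{inv}w}w$.

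Zagier's factorization ([Z]; [MS, Props. 1.8.3 and 1.8.4]) reads
$$\alpha_m=\alpha_{m-1}\prod_{j=1}^{m-1}(1-q^{j+1}c'_j)\ \Big(\prod_{j=2}^m(1-q^{j-1}c_j)\Big)^{-1}.$$
Here $c_j,c'_j$ are certain $j$-cycles depending on $m$, and both products are taken in decreasing order of $j$.

For a $j$-cycle $c$, the order of $\det\rho(1-q^ac)$ at $\xi$ is the multiplicity of the eigenvalue $\xi^{-a}$ of $\rho(c)$. Since $\rho$ is real, this equals the multiplicity of $\xi^a$. It is zero unless $\xi^{aj}=1$. Hence the only factors of $\alpha_k$ that contribute are $1-q^kc'_{k-1}$ and $(1-q^{k-1}c_k)^{-1}$. Frobenius reciprocity now gives $\operatorname{ch}\ker A_k(\xi)=\kappa$, which proves (2).

Finally, $\kappa$ has dimension $k!/(k-1)-k!/k=(k-2)!$. Taking dimensions in (2) gives the formula for $A_n$. ∎

## References

[AM] M. Aguiar, S. Mahajan, *Topics in Hyperplane Arrangements*, AMS, 2017.

[D] G. Denham, Hanlon and Stanley's conjecture and the Milnor fibre of a braid arrangement, *J. Algebraic Combin.* 11 (2000), 227–240.

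[DH] G. Denham, P. Hanlon, On the Smith normal form of the Varchenko bilinear form of a hyperplane arrangement, *Pacific J. Math.* 181 (1997), 123–146.

[EM] J. N. Eberhardt, C. Mautner, Koszul duality and determinant formulas for affine hyperplane arrangements, arXiv:2611.13050.

[GZ] Y. Gao, Y. Zhang, Diagonal form of the Varchenko matrices, arXiv:1511.02923.

[HS] P. Hanlon, R. Stanley, A $q$-deformation of a trivial symmetric group action, *Trans. Amer. Math. Soc.* 350 (1998), 4445–4459.

[HZ] I. Heckenberger, Y. Zheng, A characterization of Nichols algebras of diagonal type which are free algebras, arXiv:1806.05903.

[L] T. Lam, Matroids and amplitudes, arXiv:2412.06705.

[MS] S. Meljanac, D. Svrtan, Study of Gram matrices in Fock representation of multiparametric canonical commutation relations, extended Zagier's conjecture, hyperplane arrangements and quantum groups, *Math. Commun.* 1 (1996), 1–24.

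[S] R. Stanley, Smith normal form in combinatorics, arXiv:1602.00166.

[V] A. Varchenko, Bilinear form of real configuration of hyperplanes, *Adv. Math.* 97 (1993), 110–144.

[VW] R. C. Vaughan, T. D. Wooley, Further improvements in Waring's problem, *Acta Math.* 174 (1995), 147–240.

[Z] D. Zagier, Realizability of a model in infinite statistics, *Comm. Math. Phys.* 147 (1992), 199–210.
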